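# Logarithmically slow relaxation of the transverse dynamical two-point function of the massive XXZ chain at high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transverse dynamical two-point function of the XXZ chain with anisotropy $\Delta>1$ at long times. By gluing together solutions of two $q$-oscillator problems we construct extensive operators which change the magnetization by one unit and are conserved up to an exponentially small error. They show that, at infinite temperature, the time-averaged correlation function of the total transverse magnetization is at least $(\mathcal A-o(1))/\ln^2t$, where $\mathcal A$ is an explicit infinite product. The time-averaged auto-correlation function is at least of order $t^{-1/2}\ln^{-3}t$. At zero field the $1/\ln^2t$ bound persists at all sufficiently high finite temperatures. Neither the string hypothesis nor any hydrodynamic assumption is used.

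## 1. Introduction

Göhmann, Kozlowski and Suzuki [1] obtained the high-temperature asymptotics of the transverse two-point function of the XX chain at all space-time separations, within a programme aimed at the interacting XXZ chain. In this work we consider the interacting chain at long times. Its Hamiltonian is

$$H=J\sum_x\mathfrak h_{x,x+1}-\frac h2\sum_x\sigma^z_x,\qquad \mathfrak h_{12}=\sigma^x_1\sigma^x_2+\sigma^y_1\sigma^y_2+\Delta\,\sigma^z_1\sigma^z_2 .\tag{1}$$

We set $J=1$ and restrict ourselves to the massive regime, $\Delta=\cosh\eta$ with $\eta>0$ and $q=e^{-\eta}$. On the infinite chain at temperature $T$ let

$$G_T(x,t)=e^{iht}\langle\sigma_0^-\sigma_x^+(t)\rangle_T,\qquad F_T(k,t)=\sum_{x\in\mathbb Z}e^{ikx}G_T(x,t).\tag{2}$$

At $T=\infty$ these functions do not depend on $h$. The function $F_T(0,t)$ describes the relaxation of the total transverse magnetization and determines the electron spin resonance line [2].

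For $\Delta=0$ the auto-correlation function is a Gaussian at $T=\infty$ [3, 4] and decays exponentially at finite temperature [5]. For $\Delta>1$ the high-temperature behaviour was examined only recently. Delacrétaz et al. [6] found numerically a decay close to $t^{-1/2}$. This is surprising, since $\sigma^+$ is orthogonal to all hydrodynamic densities.

Gopalakrishnan and Vasseur [7] traced the effect to the quantum group symmetry, which protects spin flips at the extrema of the height profile $\sum_{y<x}\sigma^z_y$. They derived a lower bound of order $t^{-2}$ on the time-averaged auto-correlation function, conditional on a 'non-undershoot' assumption. A kinetic argument for long Bethe strings led them to predict much more: a weight $\eta^2/\ln^2t$ should survive until time $t$ and spread diffusively, so that $G_\infty(0,t)$ is of order $t^{-1/2}\ln^{-2}t$.

We shall prove that a weight of this order does survive. For a function of time write

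$$\overline f(t)=\frac1t\int_0^\infty du\;e^{-u/t}\operatorname{Re}f(u).$$

Our main result, stated in Theorem 1 below, is

$$\overline F_\infty(k,t)\ \ge\ \frac{\mathcal A}{\ln^2t}\Bigl(1-C|k|\sqrt t\,\ln t-C\,\frac{\ln\ln t}{\ln t}\Bigr),\tag{3}$$

where

$$\mathcal A=\eta^2\alpha^2,\qquad \alpha=(1-q)\prod_{n\ge1}\Bigl(\frac{1-q^{2n}}{1-q^{2n-1}}\Bigr)^4 .\tag{4}$$

It implies $\overline G_\infty(0,t)\ge c\,t^{-1/2}\ln^{-3}t$ unconditionally, which has the predicted power of $t$. Theorem 2 extends the case $k=0$ to finite temperature.

The amplitude approaches the value $\eta^2$ of [7] as $\Delta\to\infty$, in the sense that $\alpha\to1$. At every finite $\Delta$, however, $\alpha>1$, so the surviving weight is larger than estimated there. For $\Delta\to1$ the amplitude tends to $\pi^4/16$ rather than to zero. All our bounds are one-sided. We do not prove matching upper bounds.

The proof follows the strategy of Mazur [8] and Prosen [9]. Quasi-local charges built from higher auxiliary spins go back to [10]. Charges that change the magnetization are known at roots of unity [11], but they have no overlap with $\sigma^+$. The closest method is that of Takasan [12], who bounds longitudinal transport using unitary $L$-operators, the Sutherland relation and an auxiliary dimension of order $\ln t$. The new ingredient here is the almost conserved density of Section 3.

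The paper is organized as follows. Section 2 collects the properties of the $L$-operator. In Section 3 we construct the density, and in Section 4 we derive its continuity equation. Section 5 contains the proof of (3), and Section 6 the extension to finite temperature. Conclusions are drawn in Section 7. The appendix solves the $q$-oscillator problem that produces the amplitude.

## 2. The auxiliary spin

Throughout, $c$, $C$ and the constants implied by $\mathcal O$ depend only on $\Delta$. We set $h=0$.

### 2.1 The $L$-operator

Let $\mathcal V=\mathbb C^d$ have the basis $|a\rangle$, $0\le a<d$, where $d$ is large. Put $\varepsilon=q^d$, $c_a=\sqrt{1-q^{2a}}$ for $a\ge0$, and $c_a=0$ for $a<0$. For real $\lambda$ define, in the spin basis $(\uparrow,\downarrow)$,

$$L(\lambda)=\frac1{|e^{2i\lambda}-\varepsilon|}\sum_{a=0}^{d-1}
\begin{pmatrix}(e^{i\lambda}q^a-e^{-i\lambda}q^{d-a})|a\rangle\langle a| & c_ac_{d-a}|a\rangle\langle a-1|\\[1mm]
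c_ac_{d-a}|a-1\rangle\langle a| & (e^{i\lambda}q^{d-a-1}-e^{-i\lambda}q^{a+1})|a\rangle\langle a|\end{pmatrix}.\tag{5}$$

Up to normalization this is the standard $L$-operator with auxiliary spin $(d-1)/2$ [13]. Inspection of the blocks $\{|a,\uparrow\rangle,|a-1,\downarrow\rangle\}$ shows that it is unitary. We write $L_x$ when it acts on $\mathcal V$ and site $x$. Differentiating the Yang–Baxter relation gives the Sutherland relation [14]

$$[\mathfrak h_{12},L_2L_1]=L_2M_1-M_2L_1,\qquad M=-2i\sinh\eta\;\partial_\lambda L .\tag{6}$$

Note that $L^\dagger M$ is Hermitian.

We denote the normalized trace by $\langle\cdot\rangle$, the operator norm by $\|\cdot\|$, and put $\|Y\|_2^2=\langle Y^\dagger Y\rangle$. The normalized partial trace over site $x$ is $\mathsf E_x$. The one over all sites, but not over $\mathcal V$, is $\mathsf E$. We shall often use the following fact.

**(O)** If each $Y_x$ acts on $\mathcal V$ and on the sites $\le x$, and $\mathsf E_xY_x=0$, then $\mathsf E_x(Y_y^\dagger Y_x)=0$ for $y<x$. In particular the $Y_x$ are mutually orthogonal.

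For a diagonal matrix $g$ on $\mathcal V$, equation (5) gives

$$\mathsf E(L^\dagger g\,\partial_\lambda L)=iVg+\mathcal O(\varepsilon\|g\|),\qquad V_a=\frac{(1-q^2)(q^{2a}+q^{2(d-1-a)})}{2(1-\varepsilon^2)} .\tag{7}$$

The $\lambda$-derivative of the remainder obeys the same bound. The diagonal matrix $V$ is independent of $\lambda$, and $\sum_aV_a=1$.

### 2.2 A moving impurity

By unitarity, (6) says that the following two expressions are equal:

$$I_{12}(\lambda)=L_2^\dagger\mathfrak h_{12}L_2+L_2^\dagger M_2=L_1\mathfrak h_{12}L_1^\dagger+M_1L_1^\dagger .\tag{8}$$

Consider an open chain $x_0\le x\le x_1$. Let $H^{(x)}(\lambda)$ be its Hamiltonian with $\mathfrak h_{x,x+1}$ replaced by $I_{x,x+1}(\lambda)$. At the ends put $H^{(x_0-1)}=H+L_{x_0}^\dagger M_{x_0}$ and $H^{(x_1)}=H+M_{x_1}L_{x_1}^\dagger$. Then (8) implies

$$L_x(\lambda)\,H^{(x-1)}(\lambda)\,L_x(\lambda)^\dagger=H^{(x)}(\lambda).\tag{9}$$

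From now on an omitted argument means $\lambda=\pi/2$, and a tilde means $\lambda=\pi/2+\kappa$, where $|\kappa|\le d^{-4}$. We shall work with

$$\hat H=H^{(x_0-1)} .$$

It differs from $H$ by a bounded term at the left end. By the Lieb–Robinson bound [15] this does not affect the bulk dynamics in the thermodynamic limit.

### 2.3 Two Poisson equations

An operator has *charge* $n$ if it raises $\frac12\sum_x\sigma_x^z-a$ by $n$. Thus $L$ has charge 0 and $\sigma^+$ has charge 1. On $\mathcal V$ the operators of charge 0 are the diagonal ones. Those of charge 1 are $f=\sum_{a=0}^{d-2}f_a|a\rangle\langle a+1|$, and for these we put $f_{-1}=f_{d-1}=0$. Define

$$\Phi_\kappa(f)=\mathsf E(L^\dagger f\tilde L),\qquad \mathcal E(f)=\sum_{a=0}^{d-1}|f_a-f_{a-1}|^2,\qquad \delta_a=\min(a+1,d-a).$$

By the Cauchy–Schwarz inequality $|f_a|^2\le\delta_a\mathcal E(f)$ for $f$ of charge 1.

**Lemma 1.**

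1. If $r$ is diagonal and traceless, then $(1-\Phi_0)g=r$ has a diagonal solution with $\|g\|\le Cd\sum_a|r_a|$.
2. If $r$ has charge 1, then $(1-\Phi_\kappa)f=r$ has a solution of charge 1 with $\|f\|\le C\sum_a\delta_a|r_a|$.

*Proof.* At $\lambda=\pi/2$ the $a$th block of $L$ has diagonal entries $i\cos\theta_a$ and off-diagonal entries $v_a=\sin\theta_a=c_ac_{d-a}/(1+\varepsilon)$, with $\theta_a\in[0,\pi/2]$. Here $v_0=v_d=0$, and $v_a\ge c$ otherwise. On diagonal matrices

$$2\bigl((1-\Phi_0)g\bigr)_a=v_a^2(g_a-g_{a-1})+v_{a+1}^2(g_a-g_{a+1}).\tag{10}$$

Summing twice proves the first claim. In charge 1,

$$2(\Phi_0f)_a=\cos\theta_{a+1}(\cos\theta_a+\cos\theta_{a+2})f_a+v_av_{a+1}f_{a-1}+v_{a+1}v_{a+2}f_{a+1}.$$

This matrix is symmetric with non-negative entries. The row sums of $\Phi_0$ are $\frac12[\cos(\theta_a-\theta_{a+1})+\cos(\theta_{a+1}-\theta_{a+2})]\le1$. The first and the last are at most $1-c$. Hence

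$$\sum_a\bar f_a\bigl((1-\Phi_0)f\bigr)_a\ge c\,\mathcal E(f).\tag{11}$$

So $\Gamma=(1-\Phi_0)^{-1}$ exists and $\Gamma_{bb}\le C\delta_b$. Since $\Gamma$ is the Green function of a killed Markov chain, $0\le\Gamma_{ab}\le\Gamma_{bb}$. This proves the second claim for $\kappa=0$. The general case follows from a Neumann series, because $\|\Gamma\|=\mathcal O(d^2)$ and $\|\Phi_\kappa-\Phi_0\|=\mathcal O(d^{-4})$. ∎

## 3. An almost conserved density

For two operators $K,N$ on $\mathcal V\otimes\mathbb C^2$ define the *defect*

$$D=(L_2L_1)^\dagger\Bigl\{[\mathfrak h_{12},K_2\tilde L_1+L_2K_1]-K_2\tilde M_1-L_2N_1+N_2\tilde L_1+M_2K_1\Bigr\}.\tag{12}$$

We shall see in Section 4 that $D$ is the source term in a continuity equation. By (6) it vanishes for every pair of the form

$$K=X\tilde L-LX,\qquad N=X\tilde M-MX,\tag{13}$$

where $X$ acts on the auxiliary space alone. Such pairs give only telescoping sums. We shall construct a pair which has the form (13) near each end of the auxiliary space, but with two choices of $X$ that differ by a multiple of the shift.

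### 3.1 Three limiting $L$-operators

Embed $\mathcal V$ in $\ell^2(\mathbb Z)$ and extend operators by zero. Let $B=\sum_{a\in\mathbb Z}|a\rangle\langle a+1|$. Let $\Pi$ be the reflection $a\mapsto d-1-a$ combined with spin reversal. Define

$$L^+=\sum_{a\ge0}\begin{pmatrix}e^{i\lambda}q^a|a\rangle\langle a|&c_a|a\rangle\langle a-1|\\ c_a|a-1\rangle\langle a|&-e^{-i\lambda}q^{a+1}|a\rangle\langle a|\end{pmatrix},\qquad L^-=\Pi L^+\Pi,\qquad L^0=B\sigma^-+B^\dagger\sigma^+ .$$

The operators $L^\pm$ are $q$-oscillator $L$-operators [16], unitary on their half-lines. All three are entrywise limits of (5), taken near an end or far from both. Hence they satisfy (6), with $M^0=0$.

**Lemma 2.** There is an operator $X^+=\sum_{a\ge0}\varphi_a|a\rangle\langle a+1|$, with $\varphi_a=a+\text{const}+\mathcal O(q^a)$ real, such that for all real $\lambda$

$$\mathsf E(L^{+\dagger}X^+L^+)=X^+,\qquad \operatorname{tr}(\sigma^-L^{+\dagger}X^+L^+)=e^{-i\lambda}\alpha .$$

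Here $\operatorname{tr}$ is the absolutely convergent sum of the diagonal entries, and $\alpha$ is given by (4).

The proof is in the appendix. We further put

$$X^-=-(\Pi X^+\Pi)^\dagger=-\sum_{a\le d-2}\varphi_{d-2-a}|a\rangle\langle a+1|,\qquad X^0=\sum_{a\in\mathbb Z}a\,|a\rangle\langle a+1| .$$

### 3.2 Gluing

All operators in this subsection are band matrices in $a$, of width independent of $d$. We write $Y=\mathcal O(r_a)$ if the entries in row $a$ obey this bound. Let $\varpi(a)=(1+a)q^a$ for $a\ge0$ and $\varpi(a)=1$ for $a<0$. We say that $Y$ is *glued* from $Y^+,Y^-,Y^0$ if

$$Y^0=\mathcal O(1),\qquad Y^+-Y^0=\mathcal O(\varpi(a)),\qquad Y^--Y^0=\mathcal O(\varpi(d-a)),$$

$$Y=Y^++Y^--Y^0+\mathcal O(d^2\varepsilon).$$

**Lemma 3.** Sums, products, adjoints and spin partial traces of glued operators are glued from the corresponding expressions in their three components. Moreover, $L(\lambda)$ and $M(\lambda)$ are glued from their three limits.

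*Proof.* In the first claim only products need comment. The difference between $(Y^++Y^--Y^0)(Z^++Z^--Z^0)$ and $Y^+Z^++Y^-Z^--Y^0Z^0$ is

$$(Y^+-Y^0)(Z^--Z^0)+(Y^--Y^0)(Z^+-Z^0),$$

and $\varpi(a)\varpi(d-a)=\mathcal O(d^2\varepsilon)$ for all $a\in\mathbb Z$.

For the second claim, the prefactor in (5) is $1+\mathcal O(\varepsilon)$, with derivative $\mathcal O(\varepsilon)$. The diagonal entries are visibly additive. For the others, $c_ac_{d-a}-(c_a+c_{d-a}-1)=(1-c_a)(1-c_{d-a})=\mathcal O(\varepsilon)$. ∎

Let $p_a=q^{\delta_a/2}$ for $0\le a<d$ and $p_a=1$ otherwise. Put $\zeta=d^2|\kappa|+d^4\varepsilon$, so that $\zeta=\mathcal O(d^{-2})$.

**Proposition 1.** There are operators $K,N$ of charge 1 on $\mathcal V\otimes\mathbb C^2$ such that, with $m=L^\dagger K$,

$$\|D\|=\mathcal O(d^2\varepsilon),\qquad \mathsf E\,m=0,\qquad m=-B\sigma^z+\mathcal O(p_a+\zeta),\qquad N=\mathcal O(p_a+\zeta),\tag{14}$$

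$$\langle m^\dagger m\rangle=1+\mathcal O(1/d),\qquad \langle\sigma^-m\rangle=-\frac{i\alpha}d+\mathcal O(\zeta).\tag{15}$$

*Proof.* For $s\in\{+,-,0\}$ define $K^s,N^s$ by (13), using $X^s,L^s,M^s$. One finds

$$K^0=\sigma^+-B^2\sigma^-,\qquad N^0=0,\qquad L^{0\dagger}K^0=-B\sigma^z .$$

Away from the end of its half-line, $X^\pm$ approaches $X^0$ plus a multiple of $B$, and $B$ commutes with $L^0$. Hence $K^+-K^0=\mathcal O(\varpi(a))$ and $K^--K^0=\mathcal O(\varpi(d-a))$. The same holds for $N^\pm$.

Provisionally, let $K$ be the compression of $K^++K^--K^0$ to $\mathcal V$, and likewise for $N$. An entry with a negative index is an entry of $K^--K^0$ alone, and so is $\mathcal O(d\varepsilon)$. The same applies at the other end. Thus $K$ and $N$ are glued. The three components of $D$ vanish, so $\|D\|=\mathcal O(d^2\varepsilon)$ by Lemma 3. The last two estimates in (14) follow as well.

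Suppose first that $\kappa=0$. The components of $m$ are then

$$m^+=L^{+\dagger}X^+L^+-X^+,\qquad m^-=-(\Pi m^+\Pi)^\dagger,\qquad m^0=-B\sigma^z .$$

By Lemma 2 all three are annihilated by $\mathsf E$. The traces of $\sigma^-m^+$, $\sigma^-m^-$ and $\sigma^-m^0$ are $e^{-i\lambda}\alpha$, $-e^{i\lambda}\alpha$ and $0$. At $\lambda=\pi/2$ their sum is $-2i\alpha$.

A non-zero $\kappa$ changes $K^s$ by $X^s(\tilde L^s-L^s)=\mathcal O(|\kappa|)$. Therefore

$$\mathsf E\,m=\mathcal O(|\kappa|+d^2\varepsilon),\qquad\langle\sigma^-m\rangle=-i\alpha/d+\mathcal O(|\kappa|+d^2\varepsilon).$$

Finally, add to $(K,N)$ the pair (13) with $X=(1-\Phi_\kappa)^{-1}\mathsf E\,m$. This leaves $D$ unchanged and makes $\mathsf E\,m$ vanish. By Lemma 1, $\|X\|=\mathcal O(\zeta)$. The first formula in (15) follows from (14). ∎

## 4. The continuity equation

To reach non-zero momenta we let the spectral parameter vary along the chain. Fix an integer $R\ge1$ and take $x_0<-R$. Put $\kappa_y=0$ for $y\le-R$, $\kappa_y=\kappa(1+y/R)$ for $-R\le y\le0$, and $\kappa_y=\kappa$ for $y\ge0$. With $\lambda_y=\pi/2+\kappa_y$ define the unitaries

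$$U_x=L_x\cdots L_{x_0},\qquad\tilde U_x=L_x(\lambda_x)\cdots L_{x_0}(\lambda_{x_0}).$$

For an operator $b$ on $\mathcal V$ and at most two neighbouring sites, let

$$b(x)=U_{x-1}^\dagger\,b_{x,x+1}\,\tilde U_{x-1}.$$

A one-site operator is placed on site $x$. For $\kappa=0$ we have $\tilde U=U$, and the origin plays no role.

**Proposition 2.** For $1\le x<x_1$,

$$[\hat H,m(x)]=j(x)-j(x-1)+D(x-1)-m(x)Z,\tag{16}$$

where $j=[\mathfrak h_{12},m_1]+L_1^\dagger(M_1m_1-N_1)$. The operator $Z$ is independent of $x$, acts only on $\mathcal V$ and the sites $\le0$, and satisfies

$$\|Z\|_2\le C|\kappa|(R^{-1/2}+\varepsilon).\tag{17}$$

*Proof.* Put

$$Z=\sum_{y=-R}^{-1}\tilde U_{y-1}^\dagger Z_y\tilde U_{y-1},\qquad Z_y=L_y(\lambda_y)^\dagger\bigl(I_{y,y+1}(\lambda_y)-I_{y,y+1}(\lambda_{y+1})\bigr)L_y(\lambda_y).$$

Iterating (9) gives $U_x\hat HU_x^\dagger=H^{(x)}$ and, for $x\ge0$, $\tilde U_x(\hat H-Z)\tilde U_x^\dagger=\tilde H^{(x)}$. Since $m(x)=U_x^\dagger K_x\tilde U_{x-1}$,

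$$[\hat H,m(x)]+m(x)Z=U_x^\dagger\Bigl\{\bigl(I_{x,x+1}K_x-K_x\mathfrak h_{x,x+1}-N_x\bigr)+\bigl(\mathfrak h_{x-1,x}K_x-K_x\tilde I_{x-1,x}+N_x\bigr)\Bigr\}\tilde U_{x-1}.$$

By (8), $L_1^\dagger(I_{12}K_1-K_1\mathfrak h_{12}-N_1)=j$, so the first bracket gives $j(x)$. The second gives $j'(x-1)$, where

$$j'=(L_2L_1)^\dagger(\mathfrak h_{12}K_2-K_2\tilde I_{12}+N_2)\tilde L_1 .$$

Inserting $L_2I_{12}=\mathfrak h_{12}L_2+M_2$ and $\tilde I_{12}\tilde L_1=\tilde L_1\mathfrak h_{12}+\tilde M_1$ shows that $j+j'=D$. This proves (16).

Clearly $\|Z_y\|=\mathcal O(|\kappa|/R)$. We have $\mathsf E_2I_{12}=M_1L_1^\dagger$, and also $L^\dagger\partial_\lambda(ML^\dagger)L=\partial_\lambda(L^\dagger M)$, because $M$ is proportional to $\partial_\lambda L$. Hence (7) with $g=1$ gives

$$\|\mathsf E Z_y\|=\mathcal O(\varepsilon|\kappa|/R+\kappa^2/R^2).$$

Now write $Z_y=(Z_y-\mathsf E_{y+1}Z_y)+(\mathsf E_{y+1}Z_y-\mathsf EZ_y)+\mathsf EZ_y$. Apply (O) to the first two sums and the triangle inequality to the third. This proves (17). ∎

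The other terms in (16) are estimated by a martingale decomposition in the manner of Gordin [17].

**Lemma 4.** Let $b$ have charge 1, and let $\chi$ be finitely supported in $0\le x<x_1$. Then

$$\Bigl\|\sum_x\chi_xb(x)\Bigr\|_2\le C\Bigl(\|b\|+\sum_a\delta_a|(\mathsf Eb)_a|\Bigr)\Bigl(\|\chi\|_{\ell^2}+\sum_x|\chi_{x+1}-\chi_x|\Bigr).$$

*Proof.* Let $f$ solve $(1-\Phi_\kappa)f=\mathsf Eb$ as in Lemma 1. Then

$$b=(b-\mathsf E_2b)+(\mathsf E_2b+L_1^\dagger f\tilde L_1-f)+(f-L_1^\dagger f\tilde L_1).$$

The first term is annihilated by $\mathsf E_2$ and the second by $\mathsf E_1$, so (O) applies to each. The third contributes $f(x)-f(x+1)$ and is summed by parts. ∎

## 5. Long-time bounds at infinite temperature

Let $\omega$ be a Gibbs state of $\hat H$, and put $(Y,Y')=\omega(Y^\dagger Y')$. The map $\mathcal L=[\hat H,\cdot\,]$ is self-adjoint for this product. The time average of $(S,S(u))$ is $(S,(1+t^2\mathcal L^2)^{-1}S)$. By the Cauchy–Schwarz inequality, for all $S$ and $Q\ne0$,

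$$\bigl(S,(1+t^2\mathcal L^2)^{-1}S\bigr)\ \ge\ \frac{|(S,Q)|^2}{(Q,Q)+t^2(\mathcal LQ,\mathcal LQ)}.\tag{18}$$

In this section $\omega$ is the trace. For an integer $\ell\ge4R$ we use the wave packet

$$Q=\sum_x\chi_x\,m(x),\qquad\chi_x=\max\bigl\{0,\min\{1,\,x/R,\,(\ell-x)/R\}\bigr\}.$$

**Proposition 3.** With $k=\kappa/d$,

$$\|Q\|_2^2\le\ell\,(1+C/d),\qquad\|\mathcal LQ\|_2^2\le C\bigl(R^{-1}+\ell d^8\varepsilon^2+\ell\kappa^2/R\bigr),\tag{19}$$

$$\Bigl|\sum_xe^{-ikx}\langle\sigma_x^-Q\rangle\Bigr|=\frac{\alpha\ell}d\Bigl[1+\mathcal O\Bigl(\frac{R+d^3}\ell+\ell\kappa^2+\ell|\kappa|\varepsilon+d\zeta\Bigr)\Bigr].\tag{20}$$

*Proof.* The bound on $\|Q\|_2$ follows from (O) and (15). By (16),

$$\mathcal LQ=\sum_x(\chi_x-\chi_{x+1})\,j(x)+\sum_x\chi_{x+1}D(x)-QZ .$$

Since $\mathsf E_2[\mathfrak h_{12},m_1]=0$ and $M=\mathcal O(p_a)$, we have $\mathsf Ej=\mathcal O(p_a+\zeta)$. Lemma 4 therefore bounds the first sum by $CR^{-1/2}$. It bounds the second by $Cd^4\varepsilon\sqrt\ell$. By (O), the partial trace of $Q^\dagger Q$ over the sites $\ge1$ has operator norm at most $\ell\|m\|^2$. As $Z$ does not act on these sites, $\|QZ\|_2\le C\sqrt\ell\,\|Z\|_2$. With (17) this proves (19).

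For (20) let $\gamma_x(g)=\langle U_{x-1}^\dagger g\,\tilde U_{x-1}\rangle$, where $g$ is diagonal. Then

$$\gamma_{x+1}(g)=\gamma_x(\Phi_{\kappa_x}g),\qquad|\gamma_x(g)|\le\|g\|_1:=\frac1d\sum_a|g_a| .$$

Because $\mathsf E\,m=0$, only the term $m(x)$ of $Q$ overlaps with $\sigma_x^+$. Thus $\langle\sigma_x^-Q\rangle=\chi_x\gamma_x(b)$, with the diagonal matrix $b=\mathsf E(\sigma^-m)$.

We first compute $\gamma_x(1)$. By Lemma 1 there is a $g$ with $(1-\Phi_0)g=V-1/d$ and $\|g\|=\mathcal O(d)$. In particular $\|Vg\|_1=\mathcal O(1)$. Put $u_y=1+i\kappa_yg$. Taylor's formula and (7) give

$$\|\Phi_{\kappa_y}u_y-e^{i\kappa_y/d}u_y\|_1=\mathcal O(\kappa^2+|\kappa|\varepsilon).$$

Moreover $\sum_y\|u_{y+1}-u_y\|=\mathcal O(d|\kappa|)$ and $\gamma_{-R}(1)=1$. Iterating, we obtain for $0\le x\le\ell$

$$\gamma_x(1)=e^{i\theta+ikx}+\mathcal O(\ell\kappa^2+\ell|\kappa|\varepsilon+d|\kappa|),$$

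with a real $\theta$ independent of $x$.

Next write $b=\langle b\rangle+(1-\Phi_0)g'$, with $\|g'\|=\mathcal O(d^2)$ by Lemma 1. Then

$$\gamma_x(b)=\langle b\rangle\gamma_x(1)+\gamma_x(g')-\gamma_{x+1}(g')+\mathcal O(d^2|\kappa|).$$

Multiply by $\chi_xe^{-ikx}$ and sum over $x$. After a summation by parts the last three terms contribute $\mathcal O(d^2+d^2|\kappa|\ell)$. The first term gives (20), since $\langle b\rangle=\langle\sigma^-m\rangle$ is known from (15). ∎

**Theorem 1.** For every $\Delta>1$ there is a constant $C$ such that, for all $t\ge C$ and all $k\in[-\pi,\pi]$,

$$\overline F_\infty(k,t)\ \ge\ \frac{\eta^2(1-q)^2}{\ln^2t}\prod_{n\ge1}\Bigl(\frac{1-q^{2n}}{1-q^{2n-1}}\Bigr)^8\Bigl(1-C|k|\sqrt t\,\ln t-C\,\frac{\ln\ln t}{\ln t}\Bigr).$$

*Proof.* Let $P=\ell+1$. Let $Q_l$ be the wave packet built with $\chi$ and $\kappa_y$ translated by $lP$, on the same chain and with the same $\hat H$.

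Both $Q_l$ and $\mathcal LQ_l$ act trivially on the sites $\ge(l+1)P$. Both are annihilated by the partial trace over the sites $\ge lP$. For $\mathcal LQ_l$ this is seen by splitting $\hat H$ at site $lP$. The commutator with the right part vanishes under this trace by cyclicity. The left part commutes with the trace over the sites $>lP$, which annihilates $Q_l$. Hence the $Q_l$ are mutually orthogonal, and so are the $\mathcal LQ_l$.

Apply (18) to $\sum_{x=0}^{nP-1}e^{ikx}\sigma_x^+$ and $\sum_{l=0}^{n-1}e^{iklP}Q_l$, and divide by $nP$. Send first the ends of the chain and then $n$ to infinity. By the Lieb–Robinson bound the left hand side tends to $\overline F_\infty(k,t)$, which is in particular non-negative for every $k$. We obtain

$$\overline F_\infty(k,t)\ge\frac{\bigl|\sum_xe^{-ikx}\langle\sigma_x^-Q\rangle\bigr|^2}{P\,\bigl(\|Q\|_2^2+t^2\|\mathcal LQ\|_2^2\bigr)} .$$

Let $\nu=\max\{|k|\sqrt t\ln t,\,1/\ln t\}$. We may assume $\nu\le1/4$, since otherwise the claim is trivial for large $C$. Choose

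$$d=\Bigl\lceil\frac{\ln t+5\ln\ln t}\eta\Bigr\rceil,\qquad R=\lceil t\rceil,\qquad\ell=\lceil R/\nu\rceil,\qquad\kappa=kd.\tag{21}$$

Then $\varepsilon\le t^{-1}\ln^{-5}t$ and $|\kappa|\le C\nu/\sqrt t$, which is less than $d^{-4}$ for large $t$. By (19), $t^2\|\mathcal LQ\|_2^2\le C\nu\ell$. The relative error in (20) is $\mathcal O(\nu)$. Hence $\overline F_\infty(k,t)\ge(\alpha/d)^2(1-C\nu)$, and the theorem follows on inserting $d$. ∎

**Corollary 1.** For every $\Delta>1$ and all large $t$,

$$\overline G_\infty(0,t)\ge\frac c{\sqrt t\,\ln^3t}.$$

Without time averaging,

$$\limsup_{t\to\infty}\sqrt t\,\ln^3t\,\operatorname{Re}G_\infty(0,t)>0,\qquad\limsup_{t\to\infty}\ln^2t\,\operatorname{Re}F_\infty(0,t)\ge\mathcal A .$$

*Proof.* We have $\overline G_\infty(0,t)=\int_{-\pi}^\pi\frac{dk}{2\pi}\overline F_\infty(k,t)$. The integrand is non-negative, and it is at least $\mathcal A/(2\ln^2t)$ for $|k|\le c/(\sqrt t\ln t)$. If either unaveraged statement failed, averaging over time would contradict the corresponding averaged bound. ∎

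## 6. Extension to finite temperature

In this section $\kappa=0$, the chain is $1\le x\le\Lambda$, and $\beta=1/T$ is small, independently of $d$. We expand the Gibbs weight into blocks, which take over the role of the independent sites.

### 6.1 The block expansion

Let $w_1=1$, and for $n\ge2$ let

$$w_n=\sum_{\mathcal B\subset\{1,\dots,n-1\}}(-1)^{n-1-|\mathcal B|}\exp\Bigl(-\beta\sum_{x\in\mathcal B}\mathfrak h_{x,x+1}\Bigr).$$

This is the sum of those terms of the exponential series that contain every bond. Hence $\|w_n\|\le(e^{\beta\|\mathfrak h\|}-1)^{n-1}\le(C\beta)^{n-1}$, and

$$e^{-\beta H_\Lambda}=\sum_{n_1+\dots+n_l=\Lambda}w_{n_1}\otimes\dots\otimes w_{n_l}.\tag{22}$$

Each $w_n$ is Hermitian, conserves the magnetization and is invariant under spin reversal. For $\hat H_\Lambda$ the same expansion holds, with the boundary term added to every exponent of the first block. The norm bound for that block changes only by a constant factor.

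By Rouché's theorem, $W(\xi)=\sum_n\xi^n\langle w_n\rangle=\xi+\mathcal O(\beta)$ takes the value 1 exactly once in $|\xi|<2$, at a real point $\xi_c=1+\mathcal O(\beta)$. Also $\bar n=\xi_cW'(\xi_c)=1+\mathcal O(\beta)$. For operators $Y_n$ on $\mathcal V$ and $n$ sites put

$$\mathbb E[Y_n]=\sum_{n\ge1}\xi^n\,\mathsf E(w_nY_n),\qquad\Psi(f)=\mathbb E[U_n^\dagger fU_n].$$

Let $U_n^0=L_n^0\cdots L_1^0$. Since $L=L^0+\mathcal O(p_a)$, and since $\zeta=\mathcal O(p_a)$ for $\kappa=0$, we have

$$U_n=U_n^0+\mathcal O(C^np_a),\qquad\sum_{x\le n}m(x)=-B\sum_{x\le n}\sigma_x^z+\mathcal O(C^np_a).\tag{23}$$

These are band matrices of width $\mathcal O(n)$, and their entries are estimated in the operator norm on the spins.

**Lemma 5.** Let $\xi=\xi_c$.

1. The map $1-\Psi$ is invertible in charge 1, and $f=(1-\Psi)^{-1}r$ satisfies $\mathcal E(f)^{1/2}\le C\sum_a\delta_a^{1/2}|r_a|$. In particular $\|f\|\le Cd^2\|r\|$.
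2. If $\rho$ is a state on $\operatorname{End}\mathcal V$ with $\rho\circ\Psi=\rho$, then $\rho_a=\rho(|a\rangle\langle a|)=(1+\mathcal O(\beta))/d$.

*Proof.* We have $1-\Psi=\sum_n\xi_c^nA_n$, where $A_nf=\langle w_n\rangle f-\mathsf E(w_nU_n^\dagger fU_n)$ and $A_1=1-\Phi_0$. Regard $f$ as a sequence. Extend it to $\mathbb Z$ by zero in charge 1, and by its end values in charge 0. The operator $U_n^0$ reverses all spins and shifts $a$ by $-\sum_x\sigma_x^z$. So (23) gives

$$(A_nf)_a=\sum_{|s|\le n}\pi_n(s)(f_a-f_{a+s})+\mathcal O\Bigl(C^n\beta^{n-1}p_a\max_{|s|\le n+1}|f_{a+s}|\Bigr).\tag{24}$$

Here $\pi_n(s)$ is the normalized trace of $w_n$ times the projector onto $\sum_x\sigma_x^z=s$. It is even in $s$, and $\sum_s|\pi_n(s)|\le\|w_n\|$. Evenness implies

$$\sum_{a\in\mathbb Z}g_a\sum_s\pi_n(s)(f_a-f_{a+s})=\frac12\sum_s\pi_n(s)\sum_{a\in\mathbb Z}(g_a-g_{a+s})(f_a-f_{a+s}).\tag{25}$$

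In charge 1, equations (24), (25) and $|f_a|^2\le\delta_a\mathcal E(f)$ give $|\sum_a\bar f_a(A_nf)_a|\le C^n\beta^{n-1}\mathcal E(f)$. Together with (11),

$$\operatorname{Re}\sum_a\bar f_a\bigl((1-\Psi)f\bigr)_a\ge(c-C\beta)\,\mathcal E(f).$$

The first claim follows.

In charge 0 choose $f$ with $f_a-f_{a-1}=\operatorname{sign}(\rho_a-\rho_{a-1})$, and let $v=\sum_{a=1}^{d-1}|\rho_a-\rho_{a-1}|$. By (10), $\rho(A_1f)\ge cv$. Since $A_n$ annihilates constants, the maximum in (24) may be replaced by $n+1$. Extend $\rho_a$ by its end values and use (25). This gives $|\rho(A_nf)|\le C^n\beta^{n-1}(v+\max_a\rho_a)$. The equation $\rho((1-\Psi)f)=0$ therefore implies $v\le C\beta\max_a\rho_a$. As $\sum_a\rho_a=1$, the second claim follows. ∎

### 6.2 The thermodynamic limit

We average over the length of the chain. For $0<\xi<\xi_c$ let

$$\mathcal Z=\sum_{\Lambda\ge1}\xi^\Lambda\langle e^{-\beta\hat H_\Lambda}\rangle,\qquad\rho_\xi(g)=\frac1{\mathcal Z}\sum_{\Lambda\ge1}\xi^\Lambda\langle e^{-\beta\hat H_\Lambda}U_\Lambda^\dagger gU_\Lambda\rangle .$$

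By (22), $(1-W)\mathcal Z$ is analytic at $\xi_c$. It is positive there, because $\hat H-H$ is bounded. Thus $\mathcal Z\to\infty$ and $\xi\mathcal Z'\sim\bar n\mathcal Z/(1-W)$ as $\xi\uparrow\xi_c$.

Splitting off the last block shows that $\rho_\xi=\rho_\xi\circ\Psi+\mathcal O(1/\mathcal Z)$. Fix a sequence $\xi\uparrow\xi_c$ along which the states $\rho_\xi$ converge. Lemma 5 applies to their limit $\rho$. Along this sequence define

$$\langle\!\langle Y\rangle\!\rangle=\lim\frac1{\xi\mathcal Z'}\sum_\Lambda\xi^\Lambda\langle e^{-\beta\hat H_\Lambda}Y_\Lambda\rangle .$$

This equals the limit of the Gibbs expectation of $Y_\Lambda/\Lambda$ whenever that limit exists.

**Lemma 6.** Let $b,b'$ have charge 1. Put $Y_\Lambda=\sum_xb(x)$ and $Y'_\Lambda=\sum_xb'(x)$, summed over all positions inside the chain. Then $\langle\!\langle Y^\dagger Y\rangle\!\rangle\le Cd^2\|b\|^2$. If $b,b'$ are one-site operators and $\mathbb E[Y_n]=\mathbb E[Y'_n]=0$ at $\xi_c$, then

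$$\langle\!\langle Y^\dagger Y'\rangle\!\rangle=\rho\bigl(\mathbb E[Y_n^\dagger Y_n']\bigr)/\bar n .$$

*Proof.* Insert (22). In each term $b(x)^\dagger b'(y)$ mark the blocks that contain a site of $b$ or of $b'$. There are at most four. Take the partial traces block by block, starting from the right.

- The unmarked blocks to the right sum to $(1-W)^{-1}$.
- If $b$ and $b'$ share no block, the blocks between them sum to $(1-\Psi)^{-1}$ in charge $\pm1$. Ordered by total length, this series is dominated by that of $(1-W)^{-1}$. By Lemma 5 and $\Psi(f^\dagger)=\Psi(f)^\dagger$, it has a limit of norm $\mathcal O(d^2)$ as $\xi\uparrow\xi_c$.
- The unmarked blocks to the left sum to $\mathcal Z\rho_\xi$. Terms in which the first block is marked lack the factor $\mathcal Z$ and drop out in the limit.

The sums over the lengths of the marked blocks, and over the positions within them, are $\mathcal O(\|b\|\|b'\|)$. This proves the bound. Under the additional hypotheses, terms with two different marked blocks contain a factor $\mathbb E[Y_n']$ or $\mathbb E[Y_n]^\dagger$ and vanish in the limit. The terms with one marked block give the stated formula. ∎

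**Theorem 2.** For every $\Delta>1$ there is a constant $C$ such that, for $h=0$, $T\ge C$ and $t\ge C$,

$$\overline F_T(0,t)\ \ge\ \frac{\mathcal A}{\ln^2t}\Bigl(1-\frac CT-C\,\frac{\ln\ln t}{\ln t}\Bigr).$$

*Proof.* Take $d$ as in (21), and evaluate $\mathbb E$ at $\xi_c$. Let $r=\mathbb E[\sum_{x\le n}m(x)]$. The term $n=1$ vanishes, and $\langle w_n\sigma_x^z\rangle=0$ by spin reversal. So $r=\mathcal O(\beta p_a)$ by (23). By Lemma 5, $f=(1-\Psi)^{-1}r$ satisfies

$$|f_a-f_{a-1}|\le C\beta,\qquad|f_a|\le C\beta\,\delta_a^{1/2}.$$

Put

$$m'=m+L^\dagger fL-f,\qquad Q_n=\sum_{x\le n}m'(x),\qquad S_n=\sum_{x\le n}\sigma_x^+ .$$

Then $\|m'-m\|=\mathcal O(\beta)$ and $\mathbb E[Q_n]=r+\Psi f-f=0$. Also $\mathbb E[S_n]=0$. Lemmas 5 and 6 and equation (15) give

$$\langle\!\langle Q^\dagger Q\rangle\!\rangle=1+\mathcal O(\beta+1/d).$$

By (23), $Q_n$ is diagonal in the spins up to $\mathcal O(C^np_a\delta_a^{1/2})$. Likewise $m'-m$ is diagonal in the spin up to $\mathcal O(\beta p_a\delta_a^{1/2})$. Terms that are diagonal in the spins do not contribute to $\mathsf E(w_nS_n^\dagger Q_n)$, since $w_n$ conserves the magnetization. Hence

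$$\mathbb E[S_n^\dagger Q_n]=\mathsf E(\sigma^-m)+\mathcal O(\beta p_a\delta_a^{1/2}),\qquad\mathsf E(\sigma^-m)=\mathcal O(p_a).$$

It follows that

$$\langle\!\langle S^\dagger Q\rangle\!\rangle=-\frac{i\alpha}d\bigl(1+\mathcal O(\beta+d\zeta)\bigr).$$

Passing from $m$ to $m'$ amounts to adding a pair (13), which does not change $D$. By Proposition 2, and by (9) for the two end sites, $\mathcal LQ_\Lambda$ equals $\sum_xD(x)$ plus an operator bounded uniformly in $\Lambda$. Lemma 6 gives

$$t^2\langle\!\langle(\mathcal LQ)^\dagger\mathcal LQ\rangle\!\rangle\le Ct^2d^6\varepsilon^2\le C/d .$$

At high temperature the finite-volume Gibbs states cluster exponentially, uniformly in the volume, and the effect of a bounded boundary term decays into the bulk [18, 19]. Together with the Lieb–Robinson bound this gives

$$\langle\!\langle S^\dagger(1+t^2\mathcal L^2)^{-1}S\rangle\!\rangle=\overline F_T(0,t).$$

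Inequality (18) holds in the weighted direct sum over $\Lambda$, and hence for $\langle\!\langle\cdot\rangle\!\rangle$. It yields $\overline F_T(0,t)\ge(\alpha/d)^2(1-C\beta-C/d)$, which is the claim. ∎

**Corollary 2.** Write $F_T(0,t)=\int e^{i\omega t}\,d\mu_T(\omega)$. For $T=\infty$, and for $h=0$ and $T\ge C$,

$$\liminf_{\omega\downarrow0}\ \ln^2(1/\omega)\;\mu_T([-\omega,\omega])\ \ge\ \mathcal A\,(1-C/T).$$

In particular, for $T>C$ the resonance line has no density in any $L^p$ with $p>1$.

*Proof.* We have

$$\overline F_T(0,t)=\int\frac{d\mu_T(\omega')}{1+t^2\omega'^2}\le\mu_T([-\omega,\omega])+\frac{\mu_T(\mathbb R)}{t^2\omega^2}.$$

Take $t=\omega^{-1}\ln^2(1/\omega)$. The last statement follows from Hölder's inequality. ∎

## 7. Conclusions

We have constructed extensive operators of the massive XXZ chain which carry one unit of magnetization. For auxiliary dimension $d$ their lifetime is at least $e^{\eta d}$, up to a power of $d$, and their normalized overlap with the total transverse spin is asymptotically $\alpha/d$. They force the time-averaged transverse magnetization to relax no faster than $1/\ln^2t$, for every $\Delta>1$, at infinite temperature and, for $h=0$, at all sufficiently high temperatures. The Gaussian and exponential decay laws of the XX chain therefore fail throughout this regime.

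We expect $\mathcal A/\ln^2t$ to be the exact asymptotics of $F_\infty(0,t)$. A proof would require showing that all other components of $\sigma^+$ dephase faster, and this remains open. Our bound on the auto-correlation function falls short of the prediction of [7] by one power of $\ln t$. The reason is that (3) confines the slow component to a region of size $\sqrt t\ln t$ rather than $\sqrt t$. The same loss occurs in the bound on longitudinal spreading in [12].

## Appendix A: The $q$-oscillator problem

We prove Lemma 2. For $X^+=\sum_{a\ge0}\varphi_a|a\rangle\langle a+1|$ the equation $\mathsf E(L^{+\dagger}X^+L^+)=X^+$ reads

$$2\varphi_a=(1+q^2)q^{2a+1}\varphi_a+c_ac_{a+1}\varphi_{a-1}+c_{a+1}c_{a+2}\varphi_{a+1}.$$

With $y_a=c_{a+1}\varphi_a$ and $y_{-1}=0$ it becomes a recurrence of Al-Salam–Chihara type,

$$2y_a=(1+q^2)q^{2a+1}y_a+(1-q^{2a+2})(y_{a-1}+y_{a+1}).$$

For the generating function $Y(z)=\sum_{a\ge0}y_az^a$ this is equivalent to

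$$(1-z)^2\,Y(z)=(1-qz)(1-q^3z)\,Y(q^2z).$$

Writing $(z;q^2)=\prod_{n\ge0}(1-zq^{2n})$, the solution is

$$Y(z)=y_0\,\frac{(qz;q^2)(q^3z;q^2)}{(z;q^2)^2}.$$

Let $\psi=(q^2;q^2)/(q;q^2)$ and choose $y_0=(1-q)\psi^2$. Then $(1-z)^2Y(z)\to1$ as $z\to1$, and $Y$ has no other pole in $|z|<q^{-2}$. Hence $y_a=a+\text{const}+\mathcal O(q^a)$, and the same holds for $\varphi_a$.

The $\uparrow\downarrow$ entry of $L^{+\dagger}X^+L^+$ is

$$e^{-i\lambda}\sum_{a\ge0}y_a\bigl(q^a|a\rangle\langle a|-q^{a+2}|a+1\rangle\langle a+1|\bigr).$$

Its trace is

$$e^{-i\lambda}(1-q^2)Y(q)=e^{-i\lambda}y_0\psi^2=e^{-i\lambda}(1-q)\psi^4=e^{-i\lambda}\alpha .$$

This proves the lemma. ∎

The properties of $\alpha$ quoted in the introduction follow from Gauss's identity $\psi=\sum_{n\ge0}q^{n(n+1)/2}$. It gives $\psi>1$, and $\psi^2\sim\pi/(2\eta)$ as $\eta\to0$. In addition,

$$(1-q)\psi^2=\prod_{n\ge1}\frac{(1-q^{2n})^2}{(1-q^{2n-1})(1-q^{2n+1})}>1 .$$
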